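# A short proof of the moment formulas for the infinitely many genes model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumdicker, Hess and Pfaffelhuber proved five theorems on gene gain and loss along Kingman's coalescent. We give a short, self-contained proof of all five. The gene frequency spectrum follows from the Laplace transform of the tree length and inclusion–exclusion, without diffusion theory or an urn scheme. The second moments follow from one integration by parts, without enumerating tree topologies or using computer algebra. We also prove their conjecture that the variance of the size of the dispensable genome grows like its mean.

## 1. The model and the theorem

Fix $\theta,\rho>0$ and put $r=\rho/2$. Let $T$ be Kingman's coalescent with leaves $1,\dots,n$: going back in time, each pair of lines merges at rate 1. The last line continues forever.

Given $T$, new genes are gained at the points of a Poisson process of rate $\theta/2$ on $T$. Each gene, independently of the others, is passed down towards the leaves and is lost at rate $r$ along each line that carries it. Let $\mathcal G_i$ be the set of genes at leaf $i$. This is the infinitely many genes model of [1], whose gain and loss mechanism is due to Huson and Steel [9].

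Let $G_k$ be the number of genes carried by exactly $k$ leaves, and let

$$A=\frac1n\sum_i|\mathcal G_i|,\qquad D=\frac1{n(n-1)}\sum_{i\ne j}|\mathcal G_i\setminus\mathcal G_j|,\qquad G=\Big|\bigcup_i\mathcal G_i\Big|,$$

$$P=\frac{\sum_{i,j,k,l}D_{ij,kl}\,D_{ik,jl}}{n(n-1)(n-2)(n-3)},\qquad D_{ij,kl}=|(\mathcal G_i\cap\mathcal G_j)\setminus(\mathcal G_k\cup\mathcal G_l)|.$$

We assume $n\ge2$ for $D$ and $n\ge4$ for $P$.

The variance of $G$ is expressed in [1] through a recursion. Put $h_p=2\sum_{i=0}^{p-1}(\rho+i)^{-1}$. Let $t=(a,b,c)$ be a triple of nonnegative integers with $p=a+b\ge1$ and $q=a+c\ge1$. Define six moves $t\to t_i$ with rates $\lambda_i=\sigma_i+r\nu_i$:

| $i$ | $t_i$ | $\sigma_i$ | $\nu_i$ |
|---|---|---|---|
| 1 | $(a-1,b,c)$ | $\binom a2$ | $0$ |
| 2 | $(a,b-1,c)$ | $\binom b2+ab$ | $b$ |
| 3 | $(a,b,c-1)$ | $\binom c2+ac$ | $c$ |
| 4 | $(a+1,b-1,c-1)$ | $bc$ | $0$ |
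| 5 | $(a-1,b+1,c)$ | $0$ | $a$ |
| 6 | $(a-1,b,c+1)$ | $0$ | $a$ |

Moves of rate zero are omitted. Let $\lambda=\sum_i\lambda_i$, and let $p_i,q_i$ be the values of $p,q$ at $t_i$. Set $g_t=h_ph_q$ if $\min(p,q)=1$, and otherwise

$$g_t=\frac{2pq}{\lambda^2}+\sum_i\frac{\lambda_i}{\lambda}\Big(\frac{p\,h_{q_i}+q\,h_{p_i}}{\lambda}+g_{t_i}\Big).\tag{1}$$

The recursion terminates because every move lowers $3a+2b+2c$.

**Theorem** (Theorems 1–5 of [1], in the same order).

**(I)** $\displaystyle \mathbb E A=\frac\theta\rho$ and $\displaystyle \operatorname{Var}A=\frac{\theta}{n(1+\rho)}+\frac{\theta}{\rho(1+\rho)}$.

**(II)** $\displaystyle\mathbb E D=\frac\theta{1+\rho}$. With $Q=(1+\rho)(2+\rho)(3+\rho)(1+2\rho)(3+2\rho)$,

$$\begin{aligned}\operatorname{Var}D=\frac\theta Q\Big[&\frac{3+14\rho+23\rho^2+16\rho^3+4\rho^4+(4+2\rho)\theta}{1+\rho}\\&+\frac{6+19\rho+19\rho^2+12\rho^3+4\rho^4+(8+4\rho)\theta}{n}\\&+2\,\frac{3+11\rho+12\rho^2+4\rho^3+(10+9\rho+2\rho^2)\theta}{n(n-1)}\Big].\end{aligned}$$

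**(III)**

$$\mathbb E P=\frac{\theta^2\rho}{4}\cdot\frac{18+117r+203r^2+105r^3}{(1+r)^2(1+2r)(1+4r)(3+4r)(3+5r)(6+5r)(6+7r)}.$$

**(IV)** $\displaystyle\mathbb E G=\theta\sum_{i=0}^{n-1}\frac1{\rho+i}$ and $\displaystyle\operatorname{Var}G=\mathbb E G-(\mathbb E G)^2+\frac{\theta^2}4g_{(n,0,0)}$.

**(V)** For $1\le k\le n$,

$$\mathbb E G_k=\frac\theta k\cdot\frac{n(n-1)\cdots(n-k+1)}{(n-1+\rho)\cdots(n-k+\rho)}.$$

## 2. Earlier proofs and what is new

The central result is the frequency spectrum (V), which is the formula fitted to data in [1]. That paper proves it in two ways. One uses the Green function of a Wright–Fisher diffusion, with new genes entering near frequency zero. The other uses a marked Hoppe urn with exponential holding times and sums over the stage at which a gene was gained.

The diffusion argument is used again in the extensions to horizontal gene transfer [2, 3], and [4] refers to [1] for the proof. Collins and Higgs [5] study core genomes and pangenomes in this model on several kinds of tree.

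The only earlier proofs of the full second-moment statements that I know are those in [1]. Parts (II) and (III) each go through the 18 ranked trees on four leaves and are finished with Mathematica. For (III) this means integrating nine expressions of 12 or 16 exponential terms each. Part (IV) uses an auxiliary three-type Markov process.

The proof below simplifies these arguments as follows.

* **Part (V), and with it the means of $A$, $D$ and $G$, takes three equations** (§3). We count the genes common to a set of leaves. This count depends on the tree only through one subtree length, so we never need to know where a gene was gained.
* **The remaining statements follow from one identity for polynomials in the exponentials of subtree lengths**, together with the Poisson covariance formula (§§4–7). No tree topology is listed and no auxiliary process is built. Part (III) still needs some arithmetic, which is displayed and can be checked by hand.
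* **The conjecture $\operatorname{Var}G\sim\mathbb E G$** of [1, §3.4] follows with a bounded error term (§8). I know of no earlier proof.

Several ingredients have precedents, although all are proved here. The conditional Poisson structure and formula (2) appear in more general form in [1, §5.1]. Subsampling relations are used for site frequency spectra by Kamm, Terhorst and Song [8]. Lemma 2 is the equilibrium equation for the generator of Greven, Pfaffelhuber and Winter [6], who applied it to Laplace transforms of subtree lengths. Moments equivalent to (6) appear in work of Depperschmidt, Greven and Pfaffelhuber [7]. The contribution here is the short route from these elementary facts to the whole theorem.

We use two standard results.

* The subtree spanned by $m$ fixed leaves of the coalescent is an $m$-coalescent [10].
* If the points of a Poisson process are marked independently, the numbers of points in disjoint classes of marks are independent Poisson variables [11].

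## 3. The frequency spectrum and the other means

For a nonempty set $S$ of leaves, let $\ell(S)$ be the length of the subtree spanned by $S$, and put

$$w_S=e^{-r\ell(S)}.$$

In particular, $w_S=1$ when $|S|=1$.

Given $T$, the mean number of genes present at any point of the tree is $\int_0^\infty\frac\theta2e^{-rs}\,ds=\theta/\rho$. A gene is carried by all of $S$ exactly when it is present at the most recent common ancestor of $S$ and is lost nowhere on the spanned subtree. Hence

$$\mathbb E\Big[\,\Big|\bigcap_{i\in S}\mathcal G_i\Big|\ \Big|\ T\Big]=\frac\theta\rho\,w_S.\tag{2}$$

For $a\ge1$, let $\mu(a,b)$ be the mean number of genes present in $a$ specified leaves and absent from $b$ other specified leaves. The subtree spanned by $a$ leaves has $j$ lines for an exponential time of rate $\binom j2$, independently for $j=2,\dots,a$. So (2) gives

$$\mu(a,0)=\frac\theta\rho\prod_{j=2}^a\frac{\binom j2}{\binom j2+rj}=\frac\theta\rho\prod_{j=2}^a\frac{j-1}{j-1+\rho}=\theta\int_0^1x^{a-1}(1-x)^{\rho-1}\,dx.\tag{3}$$

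By inclusion–exclusion and the binomial theorem,

$$\begin{aligned}\mu(a,b)&=\sum_{j=0}^b(-1)^j\binom bj\mu(a+j,0)\\&=\theta\int_0^1x^{a-1}(1-x)^{b+\rho-1}\,dx=\frac{\theta\,(a-1)!}{(\rho+b)\cdots(\rho+a+b-1)}.\end{aligned}\tag{4}$$

Since $\mathbb E G_k=\binom nk\mu(k,n-k)$, **this proves (V).**

Also $\mathbb E A=\mu(1,0)$ and $\mathbb E D=\mu(1,1)$. Sorting genes by the first leaf that carries them gives $\mathbb E G=\sum_{i=0}^{n-1}\mu(1,i)=\frac\theta2h_n$. These are the means in (I), (II) and (IV).

## 4. Two identities for second moments

A *class* consists of all genes whose set of carriers lies in a prescribed family of nonempty sets of leaves. Write $\bar X=\mathbb E[X\mid T]$.

**Lemma 1.** If classes $\mathcal X,\mathcal Y$ have sizes $X,Y$, then

$$\operatorname{Cov}(X,Y)=\mathbb E|\mathcal X\cap\mathcal Y|+\operatorname{Cov}(\bar X,\bar Y).$$

*Proof.* Given $T$, mark each gain with its set of carriers. The sizes of $\mathcal X\cap\mathcal Y$, $\mathcal X\setminus\mathcal Y$ and $\mathcal Y\setminus\mathcal X$ are then independent Poisson variables, with means at most $n\theta/\rho$. Thus $\operatorname{Cov}(X,Y\mid T)$ is the conditional mean of $|\mathcal X\cap\mathcal Y|$. Apply the law of total covariance. ∎

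For a polynomial $\phi$ in the variables $w_S$, define $\dot\phi$ by the usual rules of differentiation and

$$\dot w_S=-r|S|\,w_S+r\,\mathbf 1_{\{|S|=1\}}.\tag{5}$$

Let $\phi^{ij}$ be obtained from $\phi$ by replacing the label $j$ by $i$ in every subscript set.

**Lemma 2.** If all labels in $\phi$ lie in a set $V$ of $m\ge2$ leaves, then

$$\binom m2\mathbb E\phi=\mathbb E\dot\phi+\sum_{i,j\in V,\ i<j}\mathbb E\phi^{ij}.$$

*Proof.* In the coalescent spanned by $V$, the first merger time $\tau$ is exponential with rate $\binom m2$. The merging pair is uniform, the tree above height $\tau$ is an $(m-1)$-coalescent, and these three objects are independent.

Fix the last two and regard $\phi$ as a function of $\tau$. Increasing $\tau$ lengthens each leaf edge at unit speed and changes no other edge. So $d\ell(S)/d\tau=|S|$ for $|S|\ge2$, while $\ell(S)=0$ for $|S|=1$. Therefore $d\phi/d\tau=\dot\phi$.

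Both $\phi$ and $\dot\phi$ are bounded. Integration by parts against the exponential density gives

$$\mathbb E\dot\phi=\binom m2\big(\mathbb E\phi-\mathbb E[\phi|_{\tau=0}]\big).$$

At $\tau=0$ the merging pair is a single leaf of the $(m-1)$-coalescent. Hence $\mathbb E[\phi|_{\tau=0}]$ is the average of the $\mathbb E\phi^{ij}$. ∎

## 5. The variances of A and D

**Part (I).** The conditional mean of $|\mathcal G_i|$ is constant. By Lemma 1, $\operatorname{Cov}(|\mathcal G_i|,|\mathcal G_j|)$ equals $\mu(2,0)$ for $i\ne j$. For $i=j$ it equals $\mu(1,0)=\mu(2,0)+\mu(1,1)$. Thus $\operatorname{Var}A=\mu(2,0)+\mu(1,1)/n$, as claimed. ∎

**Part (II).** By (2), the centred conditional mean of $|\mathcal G_i\setminus\mathcal G_j|$ is

$$y_{ij}=\frac\theta\rho(1-w_{\{i,j\}})-\frac\theta{1+\rho}.$$

For $i=j$ the same expression is the constant $-\theta/(1+\rho)$. Put

$$\kappa_2=\mathbb E[y_{12}^2],\qquad\kappa_3=\mathbb E[y_{12}y_{13}],\qquad\kappa_4=\mathbb E[y_{12}y_{34}].$$

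For $i\ne j$ we have $\mathbb Ey_{ij}=0$ and $\dot y_{ij}=-\rho y_{ij}+\text{const}$. So each of these three products $\phi$ satisfies $\mathbb E\dot\phi=-2\rho\,\mathbb E\phi$, and Lemma 2 reads

$$(1+2\rho)\kappa_2=\frac{\theta^2}{(1+\rho)^2},\qquad(3+2\rho)\kappa_3=\kappa_2,\qquad(6+2\rho)\kappa_4=4\kappa_3.\tag{6}$$

By symmetry,

$$n(n-1)\operatorname{Var}D=\sum_{k\ne l}\operatorname{Cov}\big(|\mathcal G_1\setminus\mathcal G_2|,|\mathcal G_k\setminus\mathcal G_l|\big).$$

The intersection term of Lemma 1 equals $\mu(1,1)$, $\mu(1,2)$, $\mu(2,1)$ and $\mu(2,2)$ for the pairs $(1,2)$, $(1,l)$, $(k,2)$ and $(k,l)$ respectively, where $k,l>2$. It vanishes for all other pairs. Since $\mu(1,2)+\mu(2,1)=\mu(1,1)$, the sum is

$$(n-1)\mu(1,1)+2\kappa_2+4(n-2)\kappa_3+(n-2)(n-3)\big(\mu(2,2)+\kappa_4\big).$$

To put this in the stated form, use $(n-2)(n-3)=n(n-1)-4(n-1)+2$:

$$\operatorname{Var}D=\big[\mu(2,2)+\kappa_4\big]+\frac{\big[\mu(1,1)-4\mu(2,2)+4\kappa_3-4\kappa_4\big]}n+\frac{2\big[\mu(2,2)+\kappa_2-2\kappa_3+\kappa_4\big]}{n(n-1)}.$$

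Let $J=(1+2\rho)(3+2\rho)$. By (4) and (6), the three brackets are $\theta/Q$ times

$$(1+\rho)J+\frac{2\theta(2+\rho)}{1+\rho},\qquad(2+\rho+\rho^2)J+4\theta(2+\rho),\qquad(1+\rho)J+\theta(2+\rho)(5+2\rho).$$

Expanding gives (II). ∎

## 6. The variance of G

Say that a pair $(S,S')$ of nonempty sets of leaves has *type*

$$t=(a,b,c)=\big(|S\cap S'|,\ |S\setminus S'|,\ |S'\setminus S|\big),$$

so that $|S|=p$ and $|S'|=q$. The table in §1 now has a direct meaning. There are $\sigma_i$ pairs in $S\cup S'$ whose identification gives type $t_i$. There are $\nu_i$ ways to obtain type $t_i$ by deleting one element from one of the two sets.

Let $\frac\theta2u_S$ be the conditional mean of $|\bigcup_{i\in S}\mathcal G_i|$. Then $\mathbb Eu_S=h_{|S|}$ by §3. By (2) and inclusion–exclusion,

$$u_S=\frac1r\sum_{\emptyset\ne R\subseteq S}(-1)^{|R|-1}w_R.$$

Identifying two labels in this formula gives $u$ of the relabelled set, because inclusion–exclusion remains valid when two of the sets coincide. The terms with $i\in R$ add up to $u_S-u_{S\setminus\{i\}}$. Hence (5) gives

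$$\dot u_S=|S|-r\sum_{i\in S}\big(u_S-u_{S\setminus\{i\}}\big).$$

Put $\tilde g_t=\mathbb E[u_Su_{S'}]$. If $\min(p,q)=1$, one factor is constant and $\tilde g_t=h_ph_q$. Otherwise Lemma 2, with $V=S\cup S'$, gives

$$\Big(\sum_i\sigma_i\Big)\tilde g_t=ph_q+qh_p-r\sum_i\nu_i(\tilde g_t-\tilde g_{t_i})+\sum_i\sigma_i\tilde g_{t_i}.$$

That is,

$$\lambda\tilde g_t=ph_q+qh_p+\sum_i\lambda_i\tilde g_{t_i}.\tag{7}$$

This is a shorter form of (1). To see it, put $d_p=h_p-h_{p-1}=2/(p-1+\rho)$. Moves 1, 2 and 6 lower $p$ by one, and the other moves leave it fixed. The total rate of those three moves is $\binom p2+rp=p/d_p$. The same holds for $q$ with moves 1, 3 and 5. Therefore

$$\sum_i\lambda_ih_{p_i}=\lambda h_p-p,\qquad\sum_i\lambda_ih_{q_i}=\lambda h_q-q.\tag{8}$$

Substituting (8) into (1) gives the recursion (7), so $\tilde g=g$. By Lemma 1,

$$\operatorname{Var}G=\mathbb EG+\operatorname{Var}\bar G=\mathbb EG+\frac{\theta^2}4\big(g_{(n,0,0)}-h_n^2\big).\tag{9}$$

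This proves (IV). ∎

## 7. Incongruent pairs

A summand of $P$ vanishes if two of its indices coincide, so $\mathbb EP=\mathbb E[D_{12,34}D_{13,24}]$. The two classes counted here are disjoint. By Lemma 1, (2) and inclusion–exclusion,

$$\frac{\rho^2}{\theta^2}\mathbb EP=\mathbb E\big[(w_{12}-w_{123}-w_{124}+w_{1234})(w_{13}-w_{123}-w_{134}+w_{1234})\big].$$

Write $F_{abc}=F_{acb}=\mathbb E[w_Sw_{S'}]$ for a pair of type $(a,b,c)$. Expanding the product gives

$$\frac{\rho^2}{\theta^2}\mathbb EP=F_{300}-2F_{210}+F_{111}+F_{400}-4F_{310}+2F_{220}+3F_{211}-2F_{121}.\tag{10}$$

For $p,q\ge2$, put $m=a+b+c$ and $s=p+q$. Lemma 2 says that $\big(\binom m2+sr\big)F_t=\sum_i\sigma_iF_{t_i}$. To shorten the arithmetic, write

$$F_t=\frac{1+rf_t}{(1+2r)(1+4r)}.$$

Since $\sum_i\sigma_i=\binom m2$, the recursion becomes

$$\Big(\binom m2+sr\Big)f_t=\sum_i\sigma_if_{t_i}-s.\tag{11}$$

Abbreviate

$$\alpha=\frac1{1+r},\quad\beta=\frac1{3+4r},\quad\gamma=\frac1{3+5r},\quad\delta=\frac1{6+5r},\quad\varepsilon=\frac1{6+7r}.$$

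By (3), $F_{100}=1$, $F_{110}=1/(1+2r)$ and $F_{120}=\alpha/(1+2r)$. Equivalently, $f_{100}=6+8r$, $f_{110}=4$ and $f_{120}=3\alpha$. Each row below is an instance of (11) and uses only values already found. The last column records the coefficient in (10).

| Equation | Solution | Coefficient |
|---|---|---|
| $(1+4r)f_{200}=f_{100}-4$ | $2$ | $0$ |
| $(3+6r)f_{300}=3f_{200}-6$ | $0$ | $1$ |
| $(3+5r)f_{210}=f_{110}+2f_{200}-5$ | $3\gamma$ | $-2$ |
| $(3+4r)f_{111}=2f_{110}+f_{200}-4$ | $6\beta$ | $1$ |
| $(6+8r)f_{400}=6f_{300}-8$ | $-4\beta$ | $1$ |
| $(6+7r)f_{310}=3f_{210}+3f_{300}-7$ | $5\gamma-14\varepsilon$ | $-4$ |
| $(6+6r)f_{220}=f_{120}+5f_{210}-6$ | $(2\alpha^2-9\alpha+25\gamma)/4$ | $2$ |
| $(6+6r)f_{211}=f_{111}+4f_{210}+f_{300}-6$ | $-3\alpha+4\beta+5\gamma$ | $3$ |
| $(6+5r)f_{121}=3f_{111}+f_{120}+2f_{210}-5$ | $3\alpha+8\beta+2\gamma-32\delta$ | $-2$ |

Let $Z$ be the sum of the solutions, weighted by these coefficients. The coefficients add up to zero, so (10) gives

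$$\mathbb EP=\frac{\theta^2Z}{4r(1+2r)(1+4r)}.\tag{12}$$

From the table,

$$\begin{aligned}2Z&=(128\delta+112\varepsilon)-(39\alpha-2\alpha^2)-(4\beta+5\gamma)\\&=(1440+1456r)\delta\varepsilon-(37+39r)\alpha^2-(27+40r)\beta\gamma\\&=(108+268r+249r^2+91r^3)\alpha^2\delta\varepsilon-(27+40r)\beta\gamma.\end{aligned}$$

This is $\alpha^2\beta\gamma\delta\varepsilon$ times

$$\begin{aligned}&(108+268r+249r^2+91r^3)(9+27r+20r^2)\\&\qquad-(27+40r)(36+144r+215r^2+142r^3+35r^4)\\&=4r^2(18+117r+203r^2+105r^3).\end{aligned}$$

Substituting into (12) gives (III) and completes the proof of the theorem. ∎

## 8. The variance conjecture

**Corollary.** For all $n\ge1$,

$$0\le\operatorname{Var}G-\mathbb EG\le\theta^2\sum_{i=1}^{n-1}\frac1{(\rho+i)^2}<\frac{\pi^2\theta^2}6.$$

In particular, $\operatorname{Var}G\sim\mathbb EG\sim\theta\log n$ as $n\to\infty$.

*Proof.* The lower bound follows from (9). For the upper bound, put $e_t=g_t-h_ph_q$. Only move 1 lowers both $p$ and $q$, so (8) gives

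$$\sum_i\lambda_ih_{p_i}h_{q_i}=\lambda h_ph_q-ph_q-qh_p+\lambda_1d_pd_q.$$

Thus, for $p,q\ge2$, equation (7) becomes

$$\lambda e_t=\lambda_1(e_{t_1}+d_pd_q)+\sum_{i\ge2}\lambda_ie_{t_i},\tag{13}$$

while $e_t=0$ when $\min(p,q)=1$.

Let $v_p=\sum_{j=2}^pd_j^2$. We show that $e_t\le(v_p+v_q)/2$ by induction on $3a+2b+2c$. No move raises $p$ or $q$, so the induction hypothesis gives $e_{t_i}\le(v_p+v_q)/2$. If move 1 is present, it also gives

$$e_{t_1}+d_pd_q\le\frac{v_{p-1}+v_{q-1}}2+\frac{d_p^2+d_q^2}2=\frac{v_p+v_q}2.$$

By (13), $e_t$ is a weighted average of these quantities, which completes the induction. Taking $t=(n,0,0)$ in (9) yields $\operatorname{Var}G-\mathbb EG\le\theta^2v_n/4$, the stated bound. ∎

## References

1. F. Baumdicker, W. R. Hess and P. Pfaffelhuber, The diversity of a distributed genome in bacterial populations, *Ann. Appl. Probab.* 20 (2010), 1567–1606. arXiv:0907.2572.
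2. F. Baumdicker and P. Pfaffelhuber, Evolution of bacterial genomes under horizontal gene transfer. arXiv:1105.5014.
3. F. Baumdicker and P. Pfaffelhuber, The infinitely many genes model with horizontal gene transfer. arXiv:1301.6547.
4. F. Baumdicker, The site frequency spectrum of dispensable genes. arXiv:1407.2488.
5. R. E. Collins and P. G. Higgs, Testing the infinitely many genes model for the evolution of the bacterial core genome and pangenome, *Mol. Biol. Evol.* 29 (2012), 3413–3425.
6. A. Greven, P. Pfaffelhuber and A. Winter, Tree-valued resampling dynamics: martingale problems and applications. arXiv:0806.2224.
7. A. Depperschmidt, A. Greven and P. Pfaffelhuber, Path-properties of the tree-valued Fleming–Viot process. arXiv:1212.5386.
8. J. A. Kamm, J. Terhorst and Y. S. Song, Efficient computation of the joint sample frequency spectra for multiple populations. arXiv:1503.01133.
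9. D. H. Huson and M. Steel, Phylogenetic trees based on gene content, *Bioinformatics* 20 (2004), 2044–2049.
10. J. F. C. Kingman, The coalescent, *Stochastic Process. Appl.* 13 (1982), 235–248.
11. J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993, Chapter 5.
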